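\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Yo}{Y^{\mathrm{obs}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}

\title{Which designs admit Neymanian inference?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neyman's variance estimator for completely randomized experiments is non-negative, conservative, and unbiased under homogeneous treatment effects. Chattopadhyay and Imbens retained all three properties for designs that have equal group sizes, are closed under label switching, and satisfy a combinatorial substitution condition. We replace the substitution condition by a necessary and sufficient one, and we drop the restriction on group sizes. In particular, let $\rho$ be the largest eigenvalue of the correlation matrix of the assignments, divided by the number of units. Every design with propensity scores $1/2$ that is closed under label switching and has $\rho\le1/2$ admits an estimator with the three properties, and the constant $1/2$ is sharp. For $\rho<1/3$ and label-invariant designs, the estimator is explicit. We also show that neither remaining hypothesis can be removed. Without closure under label switching, the worst-case optimal relative bias under homogeneity has exact order $\rho^2/(1-\rho)^2$. With other propensity scores it can be infinite, even for measurable designs with arbitrarily small $\rho$.
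\end{abstract}

\section{Introduction}

\subsection{Variance estimation in randomized experiments}

Design-based inference holds the potential outcomes fixed and derives all uncertainty from the randomization. Its prototype is Neyman's analysis of the completely randomized design (CRD) \cite{neyman}. His variance estimator is never negative. It is conservative whatever the potential outcomes are. It is also exactly unbiased when the treatment effect is the same for all units. We call an estimator with these three properties \emph{Neymanian}. Experimenters now use many designs other than the CRD, and it is natural to ask which of them admit a Neymanian estimator.

Chattopadhyay and Imbens \cite[Theorem 4.1]{CI} gave a sufficient condition. They consider designs with two groups of size $N/2$ and constant propensity scores. Their \emph{substitution condition} requires that, for every possible assignment, some other possible assignment treats exactly half of its treated units and half of its controls. Under this condition, their contrast estimator is non-negative and unbiased under homogeneity. If the support is also closed under label switching, it is Neymanian. The condition fails whenever $N$ is not a multiple of four, and it is hard to verify for a rerandomized design. Their imputation estimators apply more widely, but are not exactly unbiased under homogeneity in general.

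\subsection{Contribution and outline}

We attach to each design $d$ an index $\gamma(d)$, defined by reweighting the assignments in its support. Theorem~\ref{thm:main} shows that both conclusions of \cite[Theorem 4.1]{CI} are governed by this index. For an \emph{arbitrary} design, a non-negative estimator that is unbiased under homogeneity exists if and only if $\gamma(d)\le1$. For designs with propensity scores $1/2$ that are closed under label switching, the same condition is necessary and sufficient for a Neymanian estimator. Necessity holds among all Borel estimators. When $\gamma(d)>1$, the least factor by which a non-negative, conservative quadratic estimator must overstate the variance under homogeneity is $\gamma(d)^2$.

Theorem~\ref{thm:spectral} gives a sharp sufficient condition that is easy to check. It suffices that the largest eigenvalue of the correlation matrix of the assignments be at most $N/2$. This covers equal-allocation rerandomization under any symmetric criterion, even when the acceptance probability is exponentially small. Theorem~\ref{thm:cal} gives an explicit estimator, which is also ratio-consistent under homogeneity without any moment condition.

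One would like the spectral condition to suffice for every design. We show that it does not, and we quantify the failure. Theorem~\ref{thm:half} determines the worst-case loss, up to an absolute constant, when closure under label switching is dropped. Theorem~\ref{thm:unequal} shows that the loss can be infinite under unequal allocation.

Apart from \cite{CI}, work on general designs has mostly pursued one or two of the three properties. Aronow and Middleton \cite{AM} and Harshaw, Middleton and S\"avje \cite{HMS} construct estimable upper bounds on the variance. Mukerjee, Dasgupta and Rubin \cite{MDR} obtain conservative estimators that are unbiased under homogeneity for measurable designs and some others. Klosin and Roth \cite{KR} use the connected components of the graph of jointly unobservable outcomes. Their estimator is conservative, and it is unbiased when the components have equal total effects. These constructions weight pairs of outcomes by inverse probabilities and do not enforce non-negativity. The jackknife of Park and Wager \cite{PW} is non-negative and conservative in great generality, but that guarantee does not include exactness under homogeneity. Theorem~\ref{thm:unequal} exhibits designs in which any two of the properties can be had, but not all three.

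Several ingredients have precedents. The requirement that no block outweigh all the others appears in Mukerjee and Dasgupta \cite{MD}, for whole plots in split-plot designs. Non-negative unbiased quadratic estimation has been studied in survey sampling \cite{vijayan} and for variance components \cite{puk}. Our separation argument resembles the characterization of scalable frames by quadric cones \cite{KOPT}. Solving a linear equation to remove the bias of a quadratic form in residuals is in the tradition of Rao \cite{rao} and Bell and McCaffrey \cite{BM}.

Section~\ref{sec:setup} fixes notation and Section~\ref{sec:problem} states the problem. Section~\ref{sec:reweight} contains the characterization. Section~\ref{sec:cal} contains the explicit estimators and the results for general designs, and Section~\ref{sec:final} lists what remains open. Proofs are in the Appendix.

\section{Setup and notation}\label{sec:setup}

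There are $N\ge2$ units with fixed potential outcomes $Y_i(0),Y_i(1)$ and no interference. The unit-level effects are $t_i=Y_i(1)-Y_i(0)$, and the estimand is $\tau=N^{-1}\sum_it_i$. A design $d$ is a distribution $(p_w)$ for the assignment vector $W\in\{0,1\}^N$. Its support is $\W$ and its propensity scores are $\pi_i=\E W_i$. The following assumption is in force throughout.

\begin{assumption}[Positivity]
$0<\pi_i<1$ for all $i$.
\end{assumption}

Define vectors $H_w$, $u_w$ and $c$ by
\[
H_{w,i}=\frac{w_i}{\pi_i}-\frac{1-w_i}{1-\pi_i},\qquad u_{w,i}=\frac1{H_{w,i}}=w_i-1+\pi_i,\qquad c_i=(1-\pi_i)Y_i(1)+\pi_iY_i(0).
\]
With $\circ$ denoting the entrywise product, the observed outcomes are $\Yo=c+u_W\circ t$. The Horvitz--Thompson estimator is $\hat\tau=H_W^\top\Yo/N=\tau+H_W^\top c/N$. Hence, as in \cite[Proposition 5.1]{CI},
\[
\Var(\hat\tau)=V(c):=c^\top Ac,\qquad A=N^{-2}\,\E[H_WH_W^\top].
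\]
We call $(c,t)$ a \emph{table}. It ranges over all of $\R^{2N}$, and it is \emph{homogeneous} if $t=\tau\mathbf1$.

Let $\Sigma$ be the correlation matrix of $W$ divided by $N$, so that $\tr\Sigma=1$. Let $\rho=\rho(d)$ be the largest eigenvalue of $\Sigma$. The symbol $\preceq$ denotes the positive semidefinite order. A design is \emph{measurable} if every two units receive each of the four treatment combinations with positive probability.

\section{Formal problem and quadratic estimators}\label{sec:problem}

A variance estimator has the form $\hat V=f_W(\Yo)$, where the $f_w$ are Borel functions that may depend on the design. We consider three properties.
\begin{itemize}
\item[(N)] $f_w\ge0$ for all $w\in\W$.
\item[(C)] $\E\hat V\ge V(c)$ for every table.
\item[(U)] $\E\hat V=V(c)$ for every homogeneous table.
\end{itemize}
For $\kappa\ge1$, an estimator is \emph{$\kappa$-Neymanian} if it satisfies (N) and (C), and $\E\hat V\le\kappa V(c)$ for every homogeneous table. Thus Neymanian means $1$-Neymanian. Let $\kappa(d)$ be the infimum of the values $\kappa$ for which such an estimator exists, with $\inf\emptyset=\infty$. Then $\kappa(d)-1$ is the least relative bias under homogeneity that can be guaranteed. Properties (N) and (C) alone are always met by $\hat\tau^2$, so the difficulty lies in combining them with (U).

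An estimator is \emph{quadratic} if $f_w(y)=y^\top M_wy$ for symmetric matrices $M_w$. In that case,
\begin{equation}\label{eq:expand}
\E\hat V=c^\top\E[M_W]\,c+2c^\top\E[M_W\diag(u_W)]\,t+\E[(u_W\circ t)^\top M_W(u_W\circ t)].
\end{equation}
It follows that a quadratic estimator satisfies (N) and (U) if and only if
\begin{equation}\label{eq:NU}
M_w\succeq0\ \text{ and }\ M_wu_w=0\ \text{ for all }w\in\W,\qquad \E M_W=A.
\end{equation}
Given \eqref{eq:NU}, the bias is an affine function of $c$. So (C) holds if and only if
\begin{equation}\label{eq:C}
\E[M_W\diag(u_W)]=0.
\end{equation}
For any design, the existence of a quadratic Neymanian estimator is therefore a semidefinite feasibility problem. We next find when \eqref{eq:NU} can be solved, and show that nonquadratic estimators do not help when it cannot.

\section{The reweighting approach}\label{sec:reweight}

\subsection{Motivating example}

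Suppose that clusters of sizes $n_1\ge n_2\ge\cdots$ are assigned by independent fair coins. Let $\hat T_k$ be the sum of $H_{W,i}\Yo_i$ over cluster $k$. If $n_1\le n_2+n_3+\cdots$, the sizes are the side lengths of a closed polygon. That is, there are unit vectors $e_k$ with $\sum_kn_ke_k=0$. One checks that $N^{-2}\|\sum_k\hat T_ke_k\|^2$ is then Neymanian; compare \cite{MD}.

Now take two clusters with $n_1>n_2$, with indicator vectors $\mathbf1_1$ and $\mathbf1_2$. Since $2u_w=\pm\mathbf1_1\pm\mathbf1_2$, data generated by $c=\mathbf1_1$ are also explained, under every assignment, by $c=\pm\mathbf1_2$ and a constant effect. The two variances differ by the factor $n_1^2/n_2^2$, which suggests that no estimator can do better than this factor.

In these examples, the fractions $n_k/N$ are the nonzero eigenvalues of $\Sigma$. For a general design, eigenvalues take the place of cluster sizes. There is also an extra freedom. An estimator may weight the assignments in $\W$ as it likes, so the polygon inequality need only hold after some reweighting.

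\subsection{General formulation and properties}

For a probability distribution $\mu$ on $\W$, let $\sigma_1(\mu)\ge\dots\ge\sigma_N(\mu)$ be the square roots of the eigenvalues of $A^{1/2}(\sum_w\mu_wu_wu_w^\top)A^{1/2}$. Define
\begin{equation}
\gamma(d)=\min_\mu\ \frac{\sigma_1(\mu)}{\sigma_2(\mu)+\dots+\sigma_N(\mu)}\ \in(0,\infty].
\end{equation}
Since $H_w^\top u_w=N$, we have $u_w^\top Au_w\ge p_w>0$. The numerator is thus positive, and the minimum is attained. Some of our results use the following conditions.

\begin{assumption}[Equal propensities]\label{as:half}
$\pi_i=1/2$ for all $i$.
\end{assumption}

\begin{assumption}[Closure under label switching]\label{as:closed}
If $w\in\W$, then $\mathbf1-w\in\W$.
\end{assumption}

These allow the group sizes to be random and unequal, and they do not require $p_w=p_{\mathbf1-w}$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] An arbitrary design admits an estimator satisfying (N) and (U) if and only if $\gamma(d)\le1$.
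\item[(b)] Under Assumptions~\ref{as:half} and~\ref{as:closed}, a Neymanian estimator exists if and only if $\gamma(d)\le1$.
\item[(c)] Under the same assumptions, for $\kappa\ge1$, a quadratic $\kappa$-Neymanian estimator exists if and only if $\kappa\ge\gamma(d)^2$.
\end{enumerate}
In (a) and (b), the estimator can be taken to be quadratic.
\end{theorem}

The hypotheses of \cite[Theorem 4.1]{CI} imply Assumption~\ref{as:half} and, by part (a), $\gamma(d)\le1$. Theorem~\ref{thm:main} therefore contains the existence statements of that theorem and gives the exact range in which they hold.

Any single choice of $\mu$ bounds $\gamma(d)$. The choice $\mu=p$ leads to a spectral condition. Let $\Delta=\Var(N^{-1}\sum_i|H_{W,i}|)$ be the variance of the average inverse-probability weight. It vanishes under Assumption~\ref{as:half}, and also when the propensity scores are constant and the group sizes are fixed.

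\begin{theorem}\label{thm:spectral}
\begin{enumerate}
\item[(a)] For an arbitrary design, $\rho^2+\Delta\le1/4$ implies $\gamma(d)\le1$.
\item[(b)] Under Assumptions~\ref{as:half} and~\ref{as:closed}, a Neymanian estimator exists if $\rho\le1/2$. If $1/2<\rho<1$, then $\kappa(d)\le\rho^2/(1-\rho)^2$.
\item[(c)] Part (b) is sharp. For two clusters of sizes $n_1>n_2$ assigned by independent fair coins, $\rho=n_1/N$ and $\kappa(d)=\rho^2/(1-\rho)^2$.
\end{enumerate}
\end{theorem}

The condition $\rho\le1/2$ is weak, since $\rho$ is of order $1/N$ in common designs. For example, the Gram--Schmidt walk design with robustness parameter $\phi$ and propensities $1/2$ satisfies $\Cov(2W-\mathbf1)\preceq I/\phi$ \cite{GSW}, so that $\rho\le1/(\phi N)$. For rerandomization \cite{MR} we have the following.

\begin{corollary}\label{cor:rerand}
Condition a CRD with equal group sizes on any event of probability $\alpha>0$ that is invariant under $w\mapsto\mathbf1-w$. Then $\rho\le8\log(\sqrt2/\alpha)/N$. In particular, a Neymanian estimator exists if $\alpha\ge\sqrt2\,e^{-N/16}$.
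\end{corollary}

\section{The calibration approach}\label{sec:cal}

\subsection{Basic formulation and properties}

Under Assumption~\ref{as:half}, put $x_w=(2w-\mathbf1)/\sqrt N$ and $x=x_W$. These are unit vectors, and
\[
\E x=0,\qquad \Sigma=\E[xx^\top],\qquad A=4\Sigma/N.
\]
Imputing the missing outcomes with the constant effect $\hat\tau$ estimates $c$ by
\[
\hat c=\Yo-\hat\tau u_W=(I-xx^\top)\Yo.
\]
The corresponding imputation estimator of \cite{CI} is $(4/N)\hat c^\top\Sigma\hat c$. We replace $\Sigma$ by a matrix $G$ that solves the linear equation
\begin{equation}\label{eq:cal}
\E[(I-xx^\top)\,G\,(I-xx^\top)]=\Sigma,
\end{equation}
and we set $\hat V_{\mathrm{cal}}=(4/N)\hat c^\top G\hat c$. The point to be proved is that $G$ is positive semidefinite.

\begin{theorem}\label{thm:cal}
Suppose that $p_w=p_{\mathbf1-w}$ for all $w$ and that $\rho<1/3$. Then \eqref{eq:cal} has a unique solution with $0\preceq G\preceq\Sigma/(1-2\rho)$, and $\hat V_{\mathrm{cal}}$ is Neymanian. For every table,
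\[
0\le\E\hat V_{\mathrm{cal}}-V(c)\le\frac{\rho}{1-2\rho}\cdot\frac1N\sum_i(t_i-\tau)^2.
\]
For every homogeneous table,
\[
\E\,\bigl|\hat V_{\mathrm{cal}}-V(c)\bigr|\le\frac{6\rho}{1-2\rho}\,V(c).
\]
\end{theorem}

Under homogeneity, the estimator is thus ratio-consistent along any sequence of such designs with $\rho\to0$, uniformly in the outcomes. The proof computes $G$ by a geometrically convergent iteration that uses only moments of $W$ up to order four.

If $\Sigma$ is a multiple of a projection, then $G=\Sigma/(1-\rho)$. For the CRD with equal groups, where $\rho=1/(N-1)$, this gives Neyman's estimator. For matched pairs, where $\rho=2/N$, it gives the usual paired estimator.

\subsection{Extensions to general designs}

Without Assumption~\ref{as:closed}, equation \eqref{eq:C} becomes a real constraint, and no bound on $\rho$ guarantees that it can be met. A refined calibration nevertheless comes within $O(\rho^2)$ of exactness, and this order is optimal.

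\begin{theorem}\label{thm:half}
For $0<r<1$, let $\kappa^*(r)$ be the supremum of $\kappa(d)$ over all $N$ and all designs that satisfy Assumption~\ref{as:half} and $\rho(d)\le r$. Then
\[
1+\frac1{64}\,\frac{r^2}{(1-r)^2}\ \le\ \kappa^*(r)\ \le\ 1+400\,\frac{r^2}{(1-r)^2}.
\]
The upper bound is achieved by an explicit quadratic estimator. Moreover, there are designs with equal group sizes, propensities $1/2$ and arbitrarily small $\rho$ that admit no Neymanian estimator.
\end{theorem}

In particular, every design with propensities $1/2$ and $\rho=O(1/N)$ admits a non-negative, conservative estimator whose relative bias under homogeneity is $O(N^{-2})$. Nothing of this kind survives without Assumption~\ref{as:half}.

\begin{theorem}\label{thm:unequal}
For every rational $\pi\in(0,1)$ other than $1/2$, there are measurable designs with fixed group sizes, constant propensity score $\pi$ and arbitrarily small $\rho$ for which $\kappa(d)=\infty$.
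\end{theorem}

For these designs, (C) and (U) are attainable together because the design is measurable \cite{MDR}. Properties (N) and (U) are attainable together by Theorems~\ref{thm:main}(a) and~\ref{thm:spectral}(a). Properties (N) and (C) hold for $\hat\tau^2$. Yet the three cannot be combined, even up to a constant factor.

\section{Final remarks}\label{sec:final}

For designs with propensities $1/2$ that are closed under label switching, the existence of a Neymanian estimator is now characterized exactly. So is the compatibility of (N) and (U) for every design. Three questions remain. First, for an individual design that violates Assumption~\ref{as:half} or~\ref{as:closed}, our only exact criterion for all three properties is the system \eqref{eq:NU}--\eqref{eq:C}, which concerns quadratic estimators. Theorems~\ref{thm:half} and~\ref{thm:unequal} show that no upper bound on $\rho$ can replace it. Second, we have not determined whether nonquadratic estimators can improve on the factor $\gamma(d)^2>1$ for some designs. Third, the constants in Theorem~\ref{thm:half} are not optimized.

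\appendix
\section*{Appendix}

\section{Auxiliary results}

\subsection{Decomposing the identity along hyperplanes}

\begin{lemma}\label{lem:geom}
Let $v_1,\dots,v_m\in\R^n$ be nonzero and let $\kappa\ge1$. For a probability vector $\mu$, let $\sigma_1\ge\dots\ge\sigma_n$ be the eigenvalues of $C_\mu^{1/2}$, where $C_\mu=\sum_a\mu_av_av_a^\top$. The following are equivalent.
\begin{enumerate}
\item[(i)] There are $K_a\succeq0$ with $K_av_a=0$ and $I\preceq\sum_aK_a\preceq\kappa I$.
\item[(ii)] For some $\mu$, $\sigma_1\le\sqrt\kappa\sum_{j\ge2}\sigma_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements fail for $n=1$, so let $n\ge2$. Write $X=X_+-X_-$ for the positive and negative parts of a symmetric matrix. The maximum of $\tr(XK)$ over $I\preceq K\preceq\kappa I$ is $\kappa\tr X_+-\tr X_-$. The sums $\sum_aK_a$ with $K_a\succeq0$ and $K_av_a=0$ form a convex cone. It is closed, because a bound on the sum bounds each term. By separation, (i) fails if and only if there is a symmetric $X$ such that
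\begin{equation}\label{eq:cert}
X\text{ is positive semidefinite on each }v_a^\perp,\qquad\kappa\tr X_+<\tr X_-.
\end{equation}

\emph{Suppose that \eqref{eq:cert} holds.} After adding a small multiple of $I$, we may assume that $X$ is positive definite on each $v_a^\perp$. In a suitable orthonormal basis, $X=\diag(-\lambda_1,\lambda_2,\dots,\lambda_n)$ with all $\lambda_j>0$ and $\lambda_1>\kappa\sum_{j\ge2}\lambda_j$.

Let $y=X^{-1}v_a$. Then $y$ is $X$-orthogonal to $v_a^\perp$, and $y^\top Xy=v_a^\top y$. This number is not zero, since otherwise $y$ would be a nonzero null vector in $v_a^\perp$. It is not positive, since otherwise $X$ would be positive definite. Hence $v_a^\top X^{-1}v_a<0$ for all $a$.

Fix any $\mu$ and put $C=C_\mu$. Averaging gives $\sum_{j\ge2}C_{jj}/\lambda_j<C_{11}/\lambda_1$. Also $\sqrt{C_{jj}}\ge(C^{1/2})_{jj}$ and $(C^{1/2})_{11}\le\sigma_1$. By the Cauchy--Schwarz inequality,
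\[
\Bigl(\sum_{j\ge2}\sigma_j\Bigr)^2\le\Bigl(\sum_{j\ge2}\sqrt{C_{jj}}\Bigr)^2\le\Bigl(\sum_{j\ge2}\lambda_j\Bigr)\sum_{j\ge2}\frac{C_{jj}}{\lambda_j}<\frac{C_{11}}\kappa\le\frac{\sigma_1^2}\kappa.
\]
So (ii) fails.

\emph{Suppose that (ii) fails.} Put $k=\sqrt\kappa$. Let $s_1\ge\dots\ge s_n$ be the eigenvalues of $(C_\mu+\epsilon I)^{1/2}$, and let $F(\mu)=s_1-k\sum_{j\ge2}s_j$. By compactness, we can fix $\epsilon>0$ so that $F>0$ on the whole simplex.

Let $\mu$ minimize $F$, and work in an eigenbasis of $C_\mu$. Since $s_1>s_2$ and $s_n>0$, the function $F$ is differentiable in $C_\mu$. Its gradient is $L/2$, where $L=\diag(1/s_1,-k/s_2,\dots,-k/s_n)$. Note that $\tr L<0$. Moving $\mu$ towards the point mass at $a$ cannot decrease $F$, so
\[
v_a^\top Lv_a\ge\tr(LC_\mu)=F(\mu)-\epsilon\tr L>0.
\]
Write $v=v_a$. This says that $v_1^2/s_1>\sum_{j\ge2}kv_j^2/s_j$, where subscripts now denote coordinates. For $y\perp v$,
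\[
y_1^2v_1^2=\Bigl(\sum_{j\ge2}y_jv_j\Bigr)^2\le\Bigl(\sum_{j\ge2}\frac{s_jy_j^2}k\Bigr)\frac{v_1^2}{s_1}.
\]
Thus $X=\diag(-s_1,s_2/k,\dots,s_n/k)$ is positive semidefinite on every $v_a^\perp$. Finally, $\kappa\tr X_+-\tr X_-=-F(\mu)<0$. So \eqref{eq:cert} holds.
\end{proof}

\subsection{Reduction to quadratic estimators}

\begin{lemma}\label{lem:borel}
If some estimator satisfies (N) and (U), then \eqref{eq:NU} has a solution.
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:NU} has no solution. Separating $A$ from a closed cone as above, and adding a small multiple of $I$, we obtain a symmetric $X$ that is positive definite on every $u_w^\perp$ and has $\tr(XA)<0$. Put
\[
P(z)=\prod_{w\in\W}(u_w^\top z)^2,\qquad\varphi(z)=\exp\{-z^\top Xz/2-P(z)\}.
\]
The polynomial $P$ is homogeneous of degree $2|\W|\ge4$. By compactness, there is $\epsilon>0$ such that every unit vector $z$ satisfies $z^\top Xz\ge\epsilon$ or $P(z)\ge\epsilon$. Hence the exponent is at most a constant minus $\epsilon\|z\|^2/2$, and $\varphi$ is a real, even Schwartz function.

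Write $\varphi(z)=\int e^{iz^\top c}\nu(c)\,dc$, with $\nu$ a real Schwartz function. It has two properties. First, $\int cc^\top\nu(c)\,dc=-\nabla^2\varphi(0)=X$. Second, $\varphi$ is a nondegenerate Gaussian characteristic function on $u_w^\perp$. By Fourier inversion on that hyperplane,
\begin{equation}\label{eq:marg}
\int_\R\nu(y+ru_w)\,dr\ge0\qquad(y\in u_w^\perp).
\end{equation}

By (N) and (U), $\sum_wp_wf_w(c+\beta u_w)=V(c)$ and $0\le p_wf_w(c+\beta u_w)\le V(c)$ for all $c$ and all real $\beta$. Integrate the identity against $\nu(c)$ and average over $\beta\in[-T,T]$. In the term for $w$, substitute $c=y+ru_w$. This gives
\[
\tr(XA)=\sum_w\|u_w\|\int_{u_w^\perp}\int_\R\nu(y+ru_w)\Bigl\{\frac1{2T}\int_{r-T}^{r+T}p_wf_w(y+\beta u_w)\,d\beta\Bigr\}\,dr\,dy.
\]
Replacing $[r-T,r+T]$ by $[-T,T]$ changes the expression in braces by at most $|r|V(y)/T$. It therefore changes the right side by $O(1/T)$. After the replacement, the right side is non-negative by \eqref{eq:marg}. Letting $T\to\infty$ gives $\tr(XA)\ge0$, a contradiction.
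\end{proof}

\subsection{A lower bound for arbitrary estimators}

Let $T(y)=(H_w^\top y/N)_{w\in\W}$. Then $V(c)=\sum_wp_wT(c)_w^2$ and $\ker T=\ker A$. Write $y\equiv_wy'$ if $y-y'\in\R u_w+\ker A$. Equivalently, $T(y)-T(y')$ is a multiple of $T(u_w)$.

\begin{lemma}\label{lem:compare}
Let $(c,t)$ be a table and let $c^{(1)},\dots,c^{(J)}\in\R^N$. Suppose that for every $w\in\W$ we have $c+u_w\circ t\equiv_w\pm c^{(j)}$ for some $j$ and some sign. If a $\kappa$-Neymanian estimator exists, then $V(c)\le\kappa\sum_jV(c^{(j)})$.
\end{lemma}

\begin{proof}
For $k\in\ker A$ and $\beta\in\R$, we have $0\le p_wf_w(\pm(y+k+\beta u_w))\le\kappa V(y)$. Every abelian group has a translation-invariant mean on its bounded functions. Let $\mathcal M$ be such a mean on $\ker A\times\R$, and put
\[
g_w(y)=\tfrac12\sum_\pm\mathcal M_{(k,\beta)}\,f_w\bigl(\pm(y+k+\beta u_w)\bigr).
\]
Then $g_w$ is non-negative, even, and constant on the classes of $\equiv_w$. The tables $\pm(c+k,t+\beta\mathbf1)$ all have variance $V(c)$, and they are homogeneous if $t=0$. So the $g_w$ inherit both inequalities that define a $\kappa$-Neymanian estimator. Hence
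\[
V(c)\le\sum_wp_wg_w(c+u_w\circ t)\le\sum_j\sum_wp_wg_w(c^{(j)})\le\kappa\sum_jV(c^{(j)}).\qedhere
\]
\end{proof}

\subsection{Quadratic forms in the imputed outcomes}

Under Assumption~\ref{as:half}, we have $u_W=\sqrt Nx/2$ and therefore
\[
\hat c=c-\xi x+e,\qquad\text{where }\xi=x^\top c\ \text{ and }\ e=u_W\circ(t-\tau\mathbf1).
\]
Here $\E e=0$. Put $v=c^\top\Sigma c=\E\xi^2$ and $q=\E[e^\top\Sigma e]$, so that $V(c)=4v/N$.

\begin{lemma}\label{lem:resid}
Let $-\beta\Sigma\preceq B\preceq\beta\Sigma$, and put $Z_B=(c-\xi x)^\top B(c-\xi x)-c^\top Bc$. Then
\[
\E[\hat c^\top B\hat c]=c^\top Bc+\E Z_B-2\E[\xi x^\top Be]+\E[e^\top Be].
\]
Moreover, $\E|Z_B|\le3\beta\rho v$, $\ |\E[\xi x^\top Be]|\le\beta\sqrt{\rho vq}$, and $|\E[e^\top Be]|\le\beta q$.
\end{lemma}

\begin{proof}
The identity follows from $\E e=0$. Write $B=\Sigma^{1/2}B_0\Sigma^{1/2}$ with $\|B_0\|\le\beta$. Then $|x^\top Bx|\le\beta\rho$ and $\E(x^\top Bc)^2=c^\top B\Sigma Bc\le\beta^2\rho^2v$. Also $(x^\top Be)^2\le\beta^2\rho\,e^\top\Sigma e$. Since $Z_B=-2\xi x^\top Bc+\xi^2x^\top Bx$, the bounds follow from the Cauchy--Schwarz inequality.
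\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:main}}

Apply Lemma~\ref{lem:geom} in the range of $A$ to the nonzero vectors $v_w=A^{1/2}u_w$. Consider the system
\begin{equation}\label{eq:system}
M_w\succeq0,\qquad M_wu_w=0,\qquad A\preceq\E M_W\preceq\kappa A.
\end{equation}
Any solution has $p_wM_w\preceq\kappa A$, so the range of $M_w$ lies in that of $A$. Hence $p_wM_w=A^{1/2}K_wA^{1/2}$ is a bijection between solutions of \eqref{eq:system} and of Lemma~\ref{lem:geom}(i). Thus \eqref{eq:system} is solvable if and only if $\gamma(d)^2\le\kappa$. For $\kappa=1$ it is the system \eqref{eq:NU}. Together with Lemma~\ref{lem:borel}, this proves (a).

A quadratic $\kappa$-Neymanian estimator solves \eqref{eq:system}, as is seen from the tables $(c,0)$ and $(0,\mathbf1)$. Conversely, let Assumptions~\ref{as:half} and~\ref{as:closed} hold, and let $(M_w)$ solve \eqref{eq:system}. With $\bar w=\mathbf1-w$ we have $u_{\bar w}=-u_w$. Define
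\[
M'_w=\frac{p_wM_w+p_{\bar w}M_{\bar w}}{2p_w}.
\]
These matrices also solve \eqref{eq:system}. Since $p_wM'_w=p_{\bar w}M'_{\bar w}$, they satisfy \eqref{eq:C}. By \eqref{eq:expand}, the resulting estimator is $\kappa$-Neymanian. This proves (c). Sufficiency in (b) is the case $\kappa=1$ of (c), and necessity follows from (a).\qed

\subsection{Proof of Theorem \ref{thm:spectral}}

Take $\mu=p$. Let $D=\diag(\pi_i(1-\pi_i))$ and $\delta_i=2\pi_i-1$. Then
\[
A=N^{-2}D^{-1}\Cov(W)D^{-1},\qquad\E[u_Wu_W^\top]=\Cov(W)+\delta\delta^\top.
\]
The matrix $A\Cov(W)=(D^{-1}\Cov(W)/N)^2$ is similar to $\Sigma^2$. Since $\delta_iH_{w,i}=2-|H_{w,i}|$, we have $\delta^\top A\delta=\Delta$. Therefore $\sigma_1^2\le\rho^2+\Delta=:s^2$. By monotonicity of eigenvalues, $\sum_j\sigma_j\ge\tr\Sigma=1$. So $\gamma(d)\le s/(1-s)$ whenever $s<1$. This gives (a), and Theorem~\ref{thm:main} then gives (b).

In (c), the nonzero eigenvalues of $\Sigma$ are $n_1/N$ and $n_2/N$. Take $c=\mathbf1_1$, $t=0$ and $c^{(1)}=\mathbf1_2$. Since $2u_w=\pm\mathbf1_1\pm\mathbf1_2$, Lemma~\ref{lem:compare} applies. It gives $\kappa(d)\ge V(\mathbf1_1)/V(\mathbf1_2)=n_1^2/n_2^2$, which matches (b).\qed

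\subsection{Proof of Corollary \ref{cor:rerand}}

The conditioned design satisfies Assumptions~\ref{as:half} and~\ref{as:closed}. Fix a unit vector $y$ and let $Z=y^\top(2W-\mathbf1)$. The CRD can be generated by a uniformly random pairing followed by a fair coin in each pair. Given the pairing, $Z$ is a sum of independent signs whose squared coefficients add to at most $2$. Hence $\E e^{\lambda Z}\le e^{\lambda^2}$ under the CRD. With $g$ an independent standard normal variable,
\[
\E e^{Z^2/8}=\E e^{gZ/2}\le\E e^{g^2/4}=\sqrt2.
\]
After conditioning, the left side is at most $\sqrt2/\alpha$. Jensen's inequality then gives $\E Z^2\le8\log(\sqrt2/\alpha)$ under the conditioned design. Maximizing over $y$ bounds $N\rho$.\qed

\subsection{Proof of Theorem \ref{thm:cal}}

Let $\mathcal L(G)=G-\Sigma G-G\Sigma$. Since $I/2-\Sigma$ is positive definite,
\[
\mathcal L^{-1}(B)=\int_0^\infty e^{-s(I/2-\Sigma)}Be^{-s(I/2-\Sigma)}\,ds.
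\]
So $\mathcal L^{-1}$ preserves the semidefinite order. Also $\mathcal L^{-1}(\Sigma)=\Sigma(I-2\Sigma)^{-1}\preceq b\Sigma$, where $b=1/(1-2\rho)$. Equation \eqref{eq:cal} is equivalent to
\[
G=\Psi(G):=\mathcal L^{-1}\bigl(\E[(1-x^\top Gx)\,xx^\top]\bigr).
\]
If $0\preceq G\preceq b\Sigma$, then $0\le x^\top Gx\le b\rho<1$, and hence $0\preceq\Psi(G)\preceq b\Sigma$. Let $\|B\|_\Sigma$ be the least $\beta$ with $-\beta\Sigma\preceq B\preceq\beta\Sigma$. The same estimates give $\|\Psi(G)-\Psi(G')\|_\Sigma\le b\rho\|G-G'\|_\Sigma$. So $\Psi$ is a contraction of $\{0\preceq G\preceq b\Sigma\}$ and has a unique fixed point there.

The matrices $M_w=(4/N)(I-x_wx_w^\top)G(I-x_wx_w^\top)$ satisfy \eqref{eq:NU}. They satisfy \eqref{eq:C} because $M_w=M_{\mathbf1-w}$ and $p_w=p_{\mathbf1-w}$. By \eqref{eq:expand}, the bias is $(4/N)\E[e^\top Ge]$. The first bound follows from $\|G\|\le b\rho$ and $\|e\|^2=\sum_i(t_i-\tau)^2/4$. Under homogeneity, $\hat V_{\mathrm{cal}}-V(c)=(4/N)(Z_G-\E Z_G)$. Lemma~\ref{lem:resid} gives the second bound.\qed

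\subsection{Proof of Theorem \ref{thm:half}: upper bound}

It suffices to show that $\kappa(d)\le1+400\rho^2/(1-\rho)^2$. Let $a$ be the realized assignment, and let $b,b'$ be independent draws from the design. We write $\E_b$ for the average over $b$ alone. Subscripts on $x,\xi,e,\hat c$ indicate the assignment. Put
\[
\Gamma_{ab}=x_a^\top x_b,\qquad\eta_{ab}=x_b^\top e_a,\qquad y_{ab}=x_b^\top\hat c_a=\xi_b-\Gamma_{ab}\xi_a+\eta_{ab}.
\]
The quantity $y_{ab}$ is observable for every $b$. Both $\Gamma$ and $\eta$ are symmetric in $(a,b)$ and average to zero over either index. Also $\E_b\Gamma_{ab}^2\le\rho$ and $\E\eta_{ab}^2=q$. We omit the subscript $ab$ where no confusion can arise.

\medskip\noindent\emph{Step 1: the case $\rho>0.01$.}
Consider $\hat c^\top\Sigma\hat c=\E_by^2\ge0$. Since $\E_ay_{ab}=x_b^\top(I-\Sigma)c$, Jensen's inequality gives $\E y^2\ge(1-\rho)^2v$ for every table. Under homogeneity,
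\[
\E y^2=v-2c^\top\Sigma^2c+\E[\Gamma^2\xi_a^2]\le(1+\rho)v.
\]
After rescaling, we obtain $\kappa(d)\le(1+\rho)/(1-\rho)^2\le1+3\rho/(1-\rho)^2$. This suffices when $\rho>0.01$.

\medskip\noindent\emph{Step 2: weights for $\rho\le0.01$.}
Put $\epsilon=100\rho\le1$, and define the symmetric weights
\[
h=\frac{\Gamma^2}{1-\Gamma+\epsilon},\qquad\omega=1+\Gamma+h=\frac{1+\epsilon(1+\Gamma)}{1-\Gamma+\epsilon}.
\]
They satisfy
\begin{equation}\label{eq:weights}
\omega\ge\max(h,\tfrac13),\qquad\E_bh\le0.01,\qquad(1-\Gamma)\omega=1-\epsilon h,\qquad\Gamma\omega=\Gamma+(1+\epsilon)h.
\end{equation}
Next define
\[
L=\E[h_{ab}(x_a-x_b)(x_a-x_b)^\top],\qquad F_{ab}=2\,\E_{b'}[h_{bb'}(\Gamma_{ab}-\Gamma_{ab'})].
\]
Since $\E_bh\le0.01$, we have $0\preceq L\preceq0.04\,\Sigma$. By symmetry of $h$, we have $Lx_a=\E_b[F_{ab}x_b]$ and $\E_bF_{ab}=0$. Moreover, $|\Gamma_{ab}-\Gamma_{ab'}|\le\sqrt{2(1-\Gamma_{bb'})}$, and $\sqrt z/(z+\epsilon)\le1/(2\sqrt\epsilon)$ for $z\ge0$. Hence
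\[
|F_{ab}|\le\sqrt2\,\rho/\sqrt\epsilon\le0.15\sqrt\rho\le0.015.
\]
Our preliminary statistic is
\[
U=\E_b[\omega_{ab}y_{ab}^2]-\E_b[F_{ba}y_{ab}^2]-\hat c^\top L\hat c.
\]

\medskip\noindent\emph{Step 3: the expectation of $U$.}
Each of the three terms has an expectation that is a quadratic form in $(c,t)$. We split it into a $c$-part, a mixed part and a $t$-part. Put $q_\omega=\E[\omega\eta^2]\ge q/3$.

\emph{First term.} Symmetrizing in $(a,b)$ and using \eqref{eq:weights}, we find that its $c$-part is
\begin{align*}
\E[\omega(\xi_b-\Gamma\xi_a)^2]&=\E[\omega(1-\Gamma)^2\xi_a^2]+\E[\omega\Gamma(\xi_a-\xi_b)^2]\\
&=v-\epsilon\E[(1-\Gamma)h\xi_a^2]-2c^\top\Sigma^2c+(1+\epsilon)c^\top Lc.
\end{align*}
Since $(1-\Gamma)h\le\Gamma^2$, this differs from $v+c^\top Lc$ by at most $(1+2+4)\rho v$. The mixed part is
\[
2\E[(1-\Gamma)\omega\eta\xi_a]=-2\epsilon\E[h\eta\xi_a].
\]
By the Cauchy--Schwarz inequality, its absolute value is at most $2\epsilon\sqrt{0.01v}\sqrt{q_\omega}=20\rho\sqrt{vq_\omega}$. The $t$-part is $q_\omega$.

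\emph{Second term.} Since $\E_aF_{ba}=0$, its $c$-part is $2\E[F_{ba}\Gamma\xi_a\xi_b]-\E[F_{ba}\Gamma^2\xi_a^2]$. This has absolute value at most $0.32\rho v$. The mixed part is
\[
-2\E[F_{ab}\eta\xi_a]+2\E[F_{ba}\Gamma\eta\xi_a],
\]
and its second summand has absolute value at most $0.3\rho\sqrt{vq}$. The $t$-part is at least $-0.015q$.

\emph{Third term.} By Lemma~\ref{lem:resid}, its $c$-part differs from $-c^\top Lc$ by at most $0.12\rho v$, and its $t$-part is at least $-0.04q$. The mixed part is $2\E[\xi_ax_a^\top Le_a]=2\E[F_{ab}\eta\xi_a]$. This cancels the first summand of the preceding mixed part.

\medskip\noindent\emph{Step 4: calibration.}
By Step 3, the $c$-part of $\E U$ equals $v+c^\top Bc$. Here $B$ is a symmetric matrix that depends only on the design, and $-8\rho\Sigma\preceq B\preceq8\rho\Sigma$. Put $U'=U-\hat c^\top B\hat c$. Then
\[
U'\ge(\tfrac13-0.015-0.04-0.08)\,\hat c^\top\Sigma\hat c\ge0.
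\]
By Step 3 and Lemma~\ref{lem:resid}, the parts of $\E U'$ satisfy the following bounds.
\begin{itemize}
\item The $c$-part differs from $v$ by at most $24\rho^2v$.
\item The $t$-part is at least $q_\omega-0.135q\ge q_\omega/2$.
\item The mixed part has absolute value at most
\[
20\rho\sqrt{vq_\omega}+(0.3+1.6)\rho\sqrt{vq}\le24\rho\sqrt{vq_\omega}\le q_\omega/2+288\rho^2v.
\]
\end{itemize}
So $\E U'\ge(1-312\rho^2)v$ for every table. Under homogeneity $e=0$, and $\E U'\le(1+24\rho^2)v$. The estimator $4U'/\{N(1-312\rho^2)\}$ is therefore $\kappa$-Neymanian with
\[
\kappa=\frac{1+24\rho^2}{1-312\rho^2}\le1+400\rho^2.\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{thm:half}: lower bound}

For each even $n\ge4$ we construct a design with equal group sizes, propensities $1/2$, $\rho\le2/n$ and $\kappa(d)\ge1+1/n^2$.

\emph{The design.} There are $m=n+2$ equally likely assignments. Each unit has a type $z\in\{\pm1\}^m$ with $\sum_az_a=0$, and assignment $a$ treats it if $z_a=1$. Call a unit \emph{special} if $z_1\ne z_2$. Give all special types one common multiplicity and all other types another, so that the fraction of special units is $1/(2n+1)$. All propensities are $1/2$. The groups have equal sizes, because $z$ and $-z$ have the same multiplicity.

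Consider the average of $zz^\top$ over all units, or over the special units. It has unit diagonal and zero row sums. It is invariant under exchanging the indices $1,2$ and under permuting $3,\dots,m$. It is therefore determined by its $(1,2)$ entry $g$, and we call it $\Gamma(g)$. Put
\[
v_+=(1,1,-2/n,\dots,-2/n)^\top,\qquad v_-=(1,-1,0,\dots,0)^\top,\qquad\theta=1-2(1+g)/n^2.
\]
The columns of $\Gamma(g)$ are
\[
\Gamma(g)_{1},\ \Gamma(g)_{2}=\frac{1+g}2v_+\pm\frac{1-g}2v_-,\qquad\Gamma(g)_a=\theta\,\Gamma(-1)_a-\frac{1+g}nv_+\quad(a\ge3).
\]
The special units have matrix $\Gamma(-1)$. The whole population has matrix $\Gamma(g)$ with $g=(2n-1)/(2n+1)$, and we fix this $g$.

The nonzero eigenvalues of $\Sigma$ are those of $\Gamma(g)/m$. They are $(1+g)/n$ on $v_+$, $(1-g)/m$ on $v_-$, and $\theta n/\{(n-1)m\}$ on the remaining contrasts. Hence $\rho\le2/n$.

\emph{The table.} We have $T(u_a)=\Gamma(g)_a$, so $v_+$ and $v_-$ lie in the range of $T$. Choose $c$ with $T(c)=-nv_+$. Let $t_i=2n+1$ for special units and $t_i=0$ otherwise. Then
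\[
T(c+u_a\circ t)=-nv_++\Gamma(-1)_a.
\]
We reduce this vector modulo $\Gamma(g)_a$. Since $(1-g)/(1+g)=1/(2n)$, it reduces to $\frac32v_-$ for $a=1$ and to $-\frac32v_-$ for $a=2$. For $a\ge3$ it reduces to $-(n-k)v_+$, where $k=(1+g)/(n\theta)$ lies in $[16/(9n),\,1]$.

Apply Lemma~\ref{lem:compare} with $T(c^{(1)})=(n-k)v_+$ and $T(c^{(2)})=\frac32v_-$. Since $\|v_-\|\le\|v_+\|$, any $\kappa$-Neymanian estimator has
\[
n^2\le\kappa\Bigl\{\Bigl(n-\frac{16}{9n}\Bigr)^2+\frac94\Bigr\}\le\kappa(n^2-1).
\]
Thus $\kappa(d)\ge1+1/n^2$. In particular, the design admits no Neymanian estimator.

\emph{The bound on $\kappa^*$.} For $r\le1/2$, take the least even $n\ge2/r$. Then $n\le3/r$, so $\kappa^*(r)\ge1+r^2/9$. For $1/2<r\le2/3$, the choice $n=4$ gives $\kappa^*(r)\ge1+1/16$. For $r>2/3$, Theorem~\ref{thm:spectral}(c) and rational approximation give $\kappa^*(r)\ge r^2/(1-r)^2>4$. Each of these implies the stated bound in its range.\qed

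\subsection{Proof of Theorem \ref{thm:unequal}}

\emph{The design.} By Dirichlet's theorem, there are arbitrarily large primes $\ell$ such that $\pi m$ is an integer, where $m=\ell+1$. The group $\mathrm{PGL}_2(\mathbb F_\ell)$ acts sharply $3$-transitively on the $m$ points of the projective line. Take its elements as the units, and take the $m$ points as equally likely assignments. Fix a set $S$ of $\pi m$ points, and let assignment $a$ treat unit $g$ if $g(a)\in S$. Every unit has propensity score $\pi$, and every assignment treats $\pi N$ units.

The design is measurable if, for each nonidentity element $\phi$, the pair $(\mathbf1_S(x),\mathbf1_S(\phi x))$ takes all four values as $x$ varies. Such a $\phi$ fixes at most two points. Its cycles therefore contain at least $(m-2)/3$ disjoint pairs $\{x,\phi x\}$. Put each point in $S$ independently with probability $\pi$. The probability that measurability fails is at most
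\[
4m^3\{1-\min(\pi,1-\pi)^2\}^{(m-2)/3}.
\]
The probability that $|S|=\pi m$ is at least $1/(m+1)$, since $\pi m$ is the mode. For large $\ell$, a suitable $S$ therefore exists.

\emph{Moments.} Let $z_a$ be the assignment vector of $a$ minus $\pi\mathbf1$, and let $\langle\cdot\rangle$ denote the average over units. Products of vectors are entrywise. Put $D=\pi(1-\pi)$ and $\delta=1-2\pi\ne0$. Then
\[
\langle z_a\rangle=0,\qquad\sum_az_a=0,\qquad z_a^2=D+\delta z_a,\qquad u_a=z_a-\delta.
\]
Together with $3$-transitivity, these identities give, for distinct $a,b,b'$,
\[
\langle z_az_b\rangle=-\frac D{m-1},\qquad\langle z_a^2z_b\rangle=-\frac{\delta D}{m-1},\qquad\langle z_az_bz_{b'}\rangle=\frac{2\delta D}{(m-1)(m-2)}.
\]
The nonzero eigenvalues of $\Sigma$ are those of the matrix $(\langle z_az_b\rangle)/(mD)$. Hence $\rho=1/(m-1)$, which is arbitrarily small.

Here $T(y)_b=\langle z_by\rangle/D$, and these entries sum to zero. The vector $T(u_a)$ has entry $1$ at $a$ and $-1/(m-1)$ elsewhere. So $y\equiv_a0$ whenever $T(y)_b$ is constant over $b\ne a$.

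\emph{The table.} Label one assignment $1$. Take $t=z_1$ and $c=\frac{m-1}{m-2}\delta z_1$, so that $V(c)>0$. Under assignment $a$, the observed outcomes are
\[
y_a=\frac\delta{m-2}z_1+z_az_1.
\]
For $a=1$ this is an affine function of $z_1$, so $T(y_1)_b$ is constant over $b\ne1$. For $a\ne1$ and $b\notin\{1,a\}$,
\[
T(y_a)_1=\frac\delta{m-2}-\frac\delta{m-1},\qquad T(y_a)_b=\frac{-\delta+2\delta}{(m-1)(m-2)},
\]
and these two numbers are equal. Thus $y_a\equiv_a0$ for every $a$. If a $\kappa$-Neymanian estimator existed, Lemma~\ref{lem:compare} with $c^{(1)}=0$ would give $V(c)\le0$. Hence $\kappa(d)=\infty$.\qed

\end{document}
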